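\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{Macaev}{Macaev's theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}_n(\R)}
\newcommand{\V}{\mathcal{L}(\G)}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Fourier multipliers in $\SL$ and triangular truncations]
{Fourier multipliers in $\SL$ \\ and triangular truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
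We give a short proof of the H\"ormander-Mikhlin theorem of Parcet, Ricard
and de la Salle in the group algebra of $\SL$, for all $n \ge 2$ and
$1<p<\infty$, with complete bounds. We show that a Schur symbol of
H\"ormander-Mikhlin type is a superposition of sets of the form
$\{u(x)<u(y),\ v(x)<v(y)\}$. Each of these sets acts as a product of two
triangular truncations, so Macaev's classical theorem is the only singular
integral estimate needed. The proof uses no square functions, Khintchine
inequalities, martingale inequalities or BMO spaces.
\end{abstract}

\maketitle

\section*{\bf Introduction}

A function on $\R^d$ whose derivatives of each order $k \le [d/2]+1$ are
$O(|\xi|^{-k})$ is a Fourier multiplier on $L_p$ for $1<p<\infty$. This is
the H\"ormander-Mikhlin theorem. Parcet, Ricard and de la Salle \cite{PRS}
found its counterpart when the frequency variable ranges over $\G = \SL$.
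In this paper we derive their theorem from the boundedness of the
triangular truncation on Schatten classes, by elementary operations on the
scalar symbol.

Let $\lambda$ be the left regular representation of $\G$, and let $\V$ be
the von Neumann algebra it generates. This algebra carries the Plancherel
trace $\tau$, for which
$$f = \int_\G \widehat f(g) \lambda(g) \, dg \quad \mbox{satisfies} \quad
\tau(f^*f) = \int_\G |\widehat f(g)|^2 \, dg.$$
A bounded measurable symbol $m$ defines the Fourier multiplier $T_m$ on
$L_2(\V)$ by $\widehat{T_m f} = m \widehat f$. We write
$\|T_m\|_{\mathrm{cb}(L_p)}$ for the supremum over $r \ge 1$ of the norms
of $\mathrm{id} \otimes T_m$ on $L_p(M_r(\V))$. See \cite{PX} for the
duality and interpolation of noncommutative $L_p$ spaces.

\medskip

\noindent \textbf{I. Main result.} Let $\|\cdot\|$ be the operator norm of
matrices and put
$$w(g) = \max \big\{ \|g-e\|, \|g^{-1}-e\| \big\}, \qquad
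L(g) = \max \big\{ \|g\|, \|g^{-1}\| \big\}.$$
For $\mathrm{X} \in \mathfrak{sl}_n(\R)$, set
$\partial_\mathrm{X} m(g) = \frac{d}{ds}\big|_{s=0} m(g \exp (s\mathrm{X}))$.
Fix an orthonormal basis $(\mathrm{X}_j)$ of $\mathfrak{sl}_n(\R)$. Given a
tuple $\gamma = (j_1, \ldots, j_l)$, write $|\gamma| = l$ and
$d^\gamma = \partial_{\mathrm{X}_{j_1}} \cdots \partial_{\mathrm{X}_{j_l}}$.

\begin{TheoA}
Let $n \ge 2$ and $N = [n^2/2]+1$. Suppose that
$m \in \mathcal{C}^N(\SL \setminus \{e\})$ and
\begin{equation} \label{star} \tag{$\star$}
w(g)^{|\gamma|} \, |d^\gamma m(g)| \le C_{\mathrm{hm}}
\quad \mbox{for all } g \neq e \mbox{ and } |\gamma| \le N.
\end{equation}
Then, for every $1<p<\infty$,
$$\|T_m\|_{\mathrm{cb}(L_p)} \le
C_n \Big( \frac{p^2}{p-1} \Big)^2 C_{\mathrm{hm}}.$$
\end{TheoA}

This is \cite[Theorem A]{PRS}, with an explicit constant. The rigidity
theorem for radial multipliers in that paper is an independent result and
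is not considered here.

The hard part of Theorem A is to bound the Schur multiplier with symbol
$m(gh^{-1})$ near the identity. In \cite{PRS} this is done with twisted
Riesz transforms for fractional Laplacians and operator-valued
Calder\'on-Zygmund theory. Conde-Alonso, Gonz\'alez-P\'erez, Parcet and
Tablate isolated the underlying statement on Schur multipliers, which is
Theorem \ref{HMS} below. They proved it through noncommutative BMO
\cite{CGPT1} and applied it to Lie groups \cite{CGPT2}. The simplest earlier
proof of that statement known to us is due to Gonz\'alez-P\'erez, Parcet,
P\'erez Garc\'ia and Ricard \cite{GPPR}. It also starts from the triangular
truncation, but goes on through row and column square functions, the
noncommutative Khintchine inequality and a Littlewood-Paley decomposition.
More recently, Tian \cite{Ti} obtained the weak type $(1,1)$ endpoint from
Cuculescu's projections on trees, adjacent dyadic grids and polynomial
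interpolation. Mei \cite{Mei} gave an algebraic proof of the BMO estimate in
dimension one, from which $L_p$ bounds follow by semigroup BMO
interpolation.

All these arguments add up the dyadic scales by means of an inequality for
operators. Here the scales are added up by an identity between indicator
functions.

\medskip

\noindent \textbf{II. Structure of the proof.} There are three steps.

\smallskip

\noindent a) \textit{Nested rectangles.} A nested family of off-diagonal
rectangles, however many scales it involves, is the intersection of two
order relations (Lemma \ref{TwoOrders}). Its Schur multiplier is therefore a
product of two triangular truncations. The lemma is a form of the known fact
that series-parallel orders have dimension at most two \cite{VTL}. Products
of two truncations also appear in a remark of \cite{GPPR}, for symbols given
by the arcsine of an inner product. What is new, to our knowledge, is that
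they generate all H\"ormander-Mikhlin symbols.

\smallskip

\noindent b) \textit{Singular Schur multipliers.} We cut the symbol into
bumps attached to the cubes of a randomly translated dyadic grid, and expand
each bump into rectangles. Dyadic expansions of this kind come from the work
of Figiel and Hyt\"onen on singular integrals \cite{Fi,Hy}. For Schur
multipliers, the closest precedent is Tian's reduction to symbols of finite
complexity on a tree \cite{Ti}. Random grids were used for Marcinkiewicz
symbols by Luo, Zhang and Zhou \cite{LZZ}. The expansion of a single bump
combines a Sobolev factorization in the manner of Birman and Solomyak
\cite{BS} with a weak form of Grothendieck's inequality \cite{Pi}. Both are
proved below in a few lines.

\smallskip

\noindent c) \textit{Passage to the group algebra.} This step follows known
lines, and we include full proofs. Local transference comes from \cite{PRS},
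and we use the shorter argument of Parcet, de la Salle and Tablate
\cite{PST}. Reading the symbol in a chart is the approach of \cite{CGPT2}.
The treatment of the symbol at infinity is a streamlined version of the one
in \cite{PRS}.

\section{\bf Nested rectangles}

We fix $1<p<\infty$ and its conjugate exponent $q$. Constants $C$ and $c$
depend only on the dimension, the order $N$ and some fixed cutoff functions.
They never depend on $p$.

\subsection{Schur multipliers}

Let $(X,\mu)$ be a $\sigma$-finite measure space. We identify
Hilbert-Schmidt operators on $L_2(X;\C^r)$ with their $M_r$-valued kernels.
A bounded measurable function $M$ on $X \times X$ defines the Schur
multiplier $S_M$, which multiplies kernels by $M$. Let $\|M\|_{\Mp}$ be its
completely bounded norm on the Schatten class $S_p$. This is the least
constant such that
$$|\langle S_M a, b \rangle| = \Big| \iint M(x,y)
\tr \big( a(x,y) b(x,y)^* \big) \, d\mu(x) d\mu(y) \Big|
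\le \|M\|_{\Mp} \|a\|_p \|b\|_q$$
for all $r \ge 1$, $a \in S_2 \cap S_p$ and $b \in S_2 \cap S_q$. This norm
is submultiplicative, and it does not increase when $X$ is replaced by a
subset. The function $\tr(a(x,y)b(x,y)^*)$ is integrable. Hence an upper
bound for $\|M\|_{\Mp}$ is preserved by averages, by Fubini's theorem, and
by bounded almost everywhere limits, by dominated convergence.

We take the following classical result for granted; see \cite{Ma} and
\cite[Chapter III]{GK}.

\begin{Macaev}
There is a constant $t_p \le C p^2/(p-1)$ such that
$$\Big\| \sum_{i<j} P_i \, a \, P_j \Big\|_p \le t_p \|a\|_p$$
for any mutually orthogonal projections $P_1, \ldots, P_s$ on a Hilbert
space and any $a \in S_p$.
\end{Macaev}

Let $u: X \to \R$ be a measurable function with finitely many values. Taking
for $P_i$ the projections of $L_2(X;\C^r)$ given by the level sets of $u$,
in increasing order, we get
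\begin{equation} \label{Trunc}
\big\| \1_{\{u(x) < u(y)\}} \big\|_{\Mp} \le t_p.
\end{equation}

\subsection{Two orders}

\begin{lemma} \label{TwoOrders}
For $1 \le i \le s$, let $X = A_i \sqcup B_i \sqcup C_i$ be measurable
partitions. Assume that, whenever $i<j$, the set $A_j \cup B_j$ is contained
in one of $A_i$, $B_i$, $C_i$. Then there are measurable functions
$u,v: X \to \R$ with finitely many values such that
\begin{equation} \label{Key}
\sum_{i=1}^s \1_{A_i \times B_i}(x,y) =
\1_{\{u(x)<u(y)\}} \, \1_{\{v(x)<v(y)\}}.
\end{equation}
In particular, $\| \sum_i \1_{A_i \times B_i} \|_{\Mp} \le t_p^2$.
\end{lemma}

\begin{proof}
Let $u_i$ take the values $0,1,2$ on $A_i,B_i,C_i$, and let $v_i$ take the
values $1,2,0$ on the same sets. Put
$$u = \sum_{i=1}^s 3^{-i} u_i, \qquad v = \sum_{i=1}^s 3^{-i} v_i.$$
If none of the partitions separates $x$ from $y$, both sides of \eqref{Key}
vanish. Otherwise, let $i$ be the first one that does. Comparing ternary
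digits, the right side equals $1$ if and only if $u_i(x)<u_i(y)$ and
$v_i(x)<v_i(y)$. Since $u_i$ ranks the cells as $A_i<B_i<C_i$ and $v_i$
ranks them as $C_i<A_i<B_i$, this means that $(x,y) \in A_i \times B_i$.

On the other hand, if $(x,y) \in A_j \times B_j$, then the $j$-th partition
separates $x$ from $y$, and by hypothesis no earlier one does. Thus $j=i$,
and the left side is also $\1_{A_i \times B_i}(x,y)$. The norm estimate
follows from \eqref{Trunc}.
\end{proof}

\subsection{Dyadic cubes}

Now let $X = \R^d$, with any $\sigma$-finite Borel measure, and put
$Q=[0,1)^d$. For $\omega \in \R^d$, the grid $\mathcal{D}_\omega$ consists
of the cubes $\omega + 2^{-j}(\nu + Q)$ with $\nu \in \Z^d$ and $j \ge 0$.
We call $j$ the generation of the cube. Given a cube $I$ and $k \ge 0$, let
$\ch_k(I)$ be the family of its $2^{kd}$ dyadic subcubes $k$ generations
below. For $k \ge 1$ define
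$$\RR_k(I) = \operatorname{conv} \big\{ \pm \1_{A \times B} \ : \
A, B \mbox{ are disjoint unions of cubes of } \ch_k(I) \big\}.$$
Here disjoint means $A \cap B = \emptyset$, and empty unions are allowed.

\begin{corollary} \label{Sum}
Let $\mathcal{F} \subset \mathcal{D}_\omega$ be finite, let $k \ge 1$, and
let $F_I \in \RR_k(I)$ for each $I \in \mathcal{F}$. Then
$$\Big\| \sum_{I \in \mathcal{F}} F_I \Big\|_{\Mp} \le 2k \, t_p^2.$$
\end{corollary}

\begin{proof}
The left side is convex in each $F_I$, so we may assume that
$F_I = \pm \1_{A_I \times B_I}$. Sort the cubes into $2k$ classes according
to this sign and to their generation modulo $k$. List each class from larger
to smaller cubes. If $J$ comes after $I$, then either $J$ is disjoint from
$I$ or it lies in a single cube of $\ch_k(I)$. In both cases $J$ is
contained in $A_I$, in $B_I$ or in the complement of $A_I \cup B_I$. So
Lemma \ref{TwoOrders} applies to each class.
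\end{proof}

\section{\bf Singular Schur multipliers}

In this section $N$ is any integer with $N>d/2$, and $\mathsf{H}^N$ is the
real Sobolev space of functions on $\R^d$ with $N$ derivatives in $L_2$.

\subsection{A single cube}

\begin{lemma} \label{Bump}
Let $F: \R^d \times \R^d \to \R$ be continuous. Assume that $F(x,x)=0$,
$\|F(x,\cdot)\|_{\mathsf{H}^N} \le 1$ and
$\|F(\cdot,x)\|_{\mathsf{H}^N} \le 1$ for every $x$. Then
$$F = C \sum_{k \ge 1} k \, 2^{-k/4} F_k \quad \mbox{on } Q \times Q,
\qquad \mbox{with } F_k \in \RR_k(Q).$$
\end{lemma}

\begin{proof}
For $x \in Q$, let $x_k$ be the center of the cube of $\ch_k(Q)$ containing
$x$. Set
$$D_k(x,y) = F(x_k,y_k) - F(x_{k-1},y_{k-1}).$$
Since $F$ is continuous and $F(x_0,y_0)=0$, we have $F = \sum_{k \ge 1} D_k$
on $Q \times Q$. We must show that $D_k \in C k 2^{-k/4} \RR_k(Q)$. Fix $k$,
and call a function on $Q$ a step function if it is constant on each cube of
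$\ch_k(Q)$.

\smallskip

\noindent \textbf{A. Factorization.} As $N - d/2 \ge 1/2$, the space
$\mathsf{H}^N$ embeds in the H\"older space of exponent $1/4$. Hence there
are $\kappa_x \in \mathsf{H}^N$ with
$\phi(x) = \langle \phi, \kappa_x \rangle$ for all $\phi \in \mathsf{H}^N$
and $\|\kappa_x - \kappa_{x'}\| \le C|x-x'|^{1/4}$. Adding and subtracting
$F(x_{k-1},y_k)$ gives
$$D_k(x,y) = \big\langle \kappa_{x_k} - \kappa_{x_{k-1}}, F(\cdot,y_k)
\big\rangle + \big\langle F(x_{k-1},\cdot), \kappa_{y_k} - \kappa_{y_{k-1}}
\big\rangle.$$
The two differences have norm at most $C2^{-k/4}$. Therefore
$$D_k(x,y) = C 2^{-k/4} \langle a(x), b(y) \rangle$$
for some step functions $a,b$ with values in the unit ball of
$\mathsf{H}^N \oplus \mathsf{H}^N$.

\smallskip

\noindent \textbf{B. From vectors to rectangles.} Let $\mathbf{g}$ be a
standard Gaussian vector in the finite-dimensional space spanned by the
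values of $a$ and $b$. The random step functions
$\xi = \langle \mathbf{g}, a \rangle$ and
$\eta = \langle \mathbf{g}, b \rangle$ satisfy
$\E \, \xi(x) \eta(y) = \langle a(x), b(y) \rangle$. Each value of $\xi$ is
a centered Gaussian of variance at most $1$, so Jensen's inequality yields
$$\exp \Big( \frac14 \E \|\xi\|_\infty^2 \Big) \le
\sum_{J \in \ch_k(Q)} \E \exp \Big( \frac14 \xi(J)^2 \Big)
\le \sqrt2 \, 2^{kd}.$$
The same holds for $\eta$, whence
$\E \|\xi\|_\infty \|\eta\|_\infty \le Ck$. A step function bounded by $1$
is a convex combination of step functions with values $\pm 1$. The tensor
product of two of the latter is a sum of four terms $\pm \1_{A \times B}$.
Consequently
\begin{equation} \label{Overlap}
D_k \in C k 2^{-k/4} \operatorname{conv} \big\{ \pm \1_{A \times B} \ : \
A, B \mbox{ are unions of cubes of } \ch_k(Q) \big\}.
\end{equation}

\smallskip

\noindent \textbf{C. Making the sides disjoint.} Let $S$ be a random union
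of cubes of $\ch_k(Q)$, each one being kept independently with probability
$1/2$. Then $4 \E \, \1_{S \times (Q \setminus S)}(x,y)$ equals $1$ if
$x_k \neq y_k$ and $0$ otherwise. In the second case also
$x_{k-1} = y_{k-1}$, so $D_k(x,y)=0$. Thus
$D_k = 4 \E \, \1_{S \times (Q \setminus S)} D_k$. Since
$$\1_{S \times (Q \setminus S)} \1_{A \times B} =
\1_{(A \cap S) \times (B \setminus S)} \in \RR_k(Q),$$
the assertion follows from \eqref{Overlap}.
\end{proof}

\subsection{Averaging over grids}

Apart from the constant, the next statement is the main theorem of
\cite{CGPT1}.

\begin{theorem} \label{HMS}
Equip $\R^d$ with a $\sigma$-finite Borel measure without atoms. Let $M$ be
of class $\mathcal{C}^N$ off the diagonal of $\R^d \times \R^d$, with
$$|\partial_x^\beta M(x,y)| + |\partial_y^\beta M(x,y)| \le
|x-y|^{-|\beta|} \quad \mbox{for all } |\beta| \le N.$$
Then $\|M\|_{\Mp} \le C t_p^2$.
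\end{theorem}

\begin{proof}
We may assume that $M$ is real. It is enough to bound the restriction of $M$
to $X \times X$, where $X$ is the ball of diameter $1/8$ centered at $0$.
Indeed, the hypotheses are invariant under dilations, so the same bound then
holds on every ball centered at $0$, and we let the radius tend to infinity.

Choose a smooth $\rho: \R^d \to [0,1]$ which equals $1$ for $|z| \le 1/8$
and $0$ for $|z| \ge 1/4$. Put $\psi(z) = \rho(z) - \rho(2z)$, which is
supported in $1/16 \le |z| \le 1/4$. Choose also a real
$\theta \in \mathcal{C}_c^\infty((\frac14,\frac34)^d)$ with integral $1$.
For a cube $I = z + \ell Q$ define
$$M_I(x,y) = \theta \Big( \frac{x-z}{\ell} \Big) \,
\psi \Big( \frac{x-y}{\ell} \Big) \, M(x,y).$$
The rescaled function
$$M_I(z+\ell x, z + \ell y) =
\theta(x) \psi(x-y) M(z+\ell x, z+\ell y)$$
is supported in $Q \times Q$ and vanishes for $|x-y| < 1/16$. By hypothesis,
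its derivatives up to order $N$ in $x$, and those in $y$, are bounded by a
constant independent of $I$. Lemma \ref{Bump} therefore gives a uniformly
convergent expansion $M_I = C \sum_k k 2^{-k/4} F_{I,k}$ with
$F_{I,k} \in \RR_k(I)$. By Corollary \ref{Sum}, every finite family
$\mathcal{F} \subset \mathcal{D}_\omega$ satisfies
\begin{equation} \label{Grid}
\Big\| \sum_{I \in \mathcal{F}} M_I \Big\|_{\Mp} \le
C t_p^2 \sum_{k \ge 1} k^2 2^{-k/4} \le C t_p^2.
\end{equation}

Let $\mathcal{F}_{\omega,s}$ consist of the cubes of $\mathcal{D}_\omega$
which meet $X$ and have generation less than $s$. The function
$\sum_{\nu \in \Z^d} \theta(\cdot - \nu)$ is $\Z^d$-periodic with mean $1$,
so
$$\int_Q \sum_{\nu \in \Z^d} \theta \big( 2^j(x-\omega) - \nu \big) \,
d\omega = 1 \quad \mbox{for all } x \in \R^d \mbox{ and } j \ge 0.$$
For distinct $x,y \in X$ this implies
$$\int_Q \sum_{I \in \mathcal{F}_{\omega,s}} M_I(x,y) \, d\omega =
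\sum_{j=0}^{s-1} \psi \big( 2^j(x-y) \big) M(x,y) =
\Big( 1 - \rho \big( 2^s(x-y) \big) \Big) M(x,y).$$
By \eqref{Grid}, the left side has $\Mp$-norm at most $Ct_p^2$ on
$X \times X$. As $s \to \infty$, the right side converges boundedly to $M$
off the diagonal, which is a null set.
\end{proof}

\section{\bf Proof of Theorem A}

From now on $\G = \SL$, $d = n^2-1$ and $N = [n^2/2]+1$. Note that $N > d/2$
and $N \ge 3$. The Haar measure of a set $U$ is denoted by $|U|$.

\subsection{Local transference}

\begin{lemma} \label{Transference}
Let $V \subset U$ be subsets of $\G$ of finite positive measure. Let $m$ be
a bounded measurable symbol vanishing outside a set $\Omega$ with
$\Omega V \subset U$. If $M(g,h) = m(gh^{-1})$ on $U \times U$, then
$$\|T_m\|_{\mathrm{cb}(L_p)} \le
\Big( \frac{|U|}{|V|} \Big)^{\frac12} \|M\|_{\Mp}.$$
\end{lemma}

\begin{proof}
Let $\mathcal{N} = M_r(\V)$. An element
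$f \in \mathcal{N} \cap L_2(\mathcal{N})$ acts on $L_2(\G;\C^r)$ with kernel
$\widehat f(gh^{-1})$. Regard $\1_U$ and $\1_V$ as multiplication operators.
Unimodularity and Plancherel's identity give
$$\|\1_U f\|_{S_2} = |U|^{\frac12} \|f\|_2, \qquad
\|f \1_V\|_{S_2} = |V|^{\frac12} \|f\|_2.$$
Put $\jmath(f) = \1_U f \1_V$. By polar decomposition, any
$f \in \mathcal{N} \cap L_1(\mathcal{N})$ is a product $f_1f_2$ of bounded
operators with $\|f_1\|_2 \|f_2\|_2 = \|f\|_1$. Hence
$\|\jmath(f)\|_{S_1} \le (|U||V|)^{1/2} \|f\|_1$. As $\jmath$ is contractive
for the operator norm, interpolation yields
$$\|\jmath(f)\|_{S_p} \le (|U||V|)^{\frac{1}{2p}} \|f\|_p,$$
and likewise for $q$. Next, $Uh^{-1} \supset \Omega$ for every $h \in V$.
Thus, for $f,f' \in \mathcal{N} \cap L_1(\mathcal{N})$,
$$\big\langle S_M \jmath(f), \jmath(f') \big\rangle = \int_V \int_U
m(gh^{-1}) \tr \big( \widehat f(gh^{-1}) \widehat{f'}(gh^{-1})^* \big) \,
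dg \, dh = |V| \, \langle T_m f, f' \rangle.$$
The left side is at most
$\|M\|_{\Mp} (|U||V|)^{1/2} \|f\|_p \|f'\|_q$ in modulus. We conclude by
duality and density.
\end{proof}

\subsection{The local theorem}

\begin{proposition} \label{Local}
There is a relatively compact open neighborhood $\Omega$ of $e$ with the
following property. If $m \in \mathcal{C}^N(\G \setminus \{e\})$ vanishes
outside $\Omega$ and satisfies \eqref{star}, then
$\|T_m\|_{\mathrm{cb}(L_p)} \le C t_p^2 \, C_{\mathrm{hm}}$.
\end{proposition}

\begin{proof}
Let $\Phi$ be a diffeomorphism from an open set $W \subset \R^d$ onto a
neighborhood of $e$. Choose a compact neighborhood $U \subset \Phi(W)$ of
$e$ and a function $\zeta \in \mathcal{C}_c^\infty(W)$ equal to $1$ on
$\Phi^{-1}(U)$. Let $\Omega$ be an open neighborhood of $e$ with
$\Omega \Omega \subset U$. Define
$$M(x,y) = \zeta(x) \zeta(y) \, m \big( \Phi(x) \Phi(y)^{-1} \big)$$
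for $x \neq y$, extended by zero outside $W \times W$.

The left-invariant fields $\partial_{\mathrm{X}_j}$ form a smooth frame on
$\G$. By the chain rule, $\partial_x^\beta M$ and $\partial_y^\beta M$ are
therefore combinations of the functions
$(d^\gamma m)(\Phi(x)\Phi(y)^{-1})$ with $|\gamma| \le |\beta|$. The
coefficients are smooth, independent of $m$ and supported in the compact set
$(\operatorname{supp} \zeta)^2$. On this set $|x-y|$ is bounded and
$$w \big( \Phi(x)\Phi(y)^{-1} \big) \ge
\big\| (\Phi(x) - \Phi(y)) \Phi(y)^{-1} \big\| \ge c \, |x-y|.$$
So \eqref{star} gives
$|\partial_x^\beta M| + |\partial_y^\beta M| \le
C C_{\mathrm{hm}} |x-y|^{-|\beta|}$ for $|\beta| \le N$. Apply Theorem
\ref{HMS} with the image under $\Phi^{-1}$ of the Haar measure of $U$. It
shows that $m(gh^{-1})$ has $\Mp$-norm at most $C t_p^2 C_{\mathrm{hm}}$ on
$U \times U$. Lemma \ref{Transference} with $V = \Omega$ completes the
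proof.
\end{proof}

\subsection{The symbol at infinity}

The function $L$ is submultiplicative and $L(g^{-1}) = L(g)$. Every
$g \in \G$ has a singular value decomposition
$$g = k_1 e^{\mathrm{Z}} k_2, \qquad k_1,k_2 \in \mathrm{SO}(n), \qquad
\mathrm{Z} = \operatorname{diag}(z_1 \ge \cdots \ge z_n), \quad
\textstyle \sum_i z_i = 0,$$
and then $L(g) = e^{\|\mathrm{Z}\|}$ with
$\|\mathrm{Z}\| = \max\{z_1,-z_n\}$. In these coordinates the Haar measure
is a multiple of
$\prod_{i<j} \sinh(z_i-z_j) \, dk_1 \, d\mathrm{Z} \, dk_2$, see
\cite[Chapter V]{Kn}. Since $\sum_i |n+1-2i| = [n^2/2] = N-1$, we have
$$\prod_{i<j} \sinh(z_i-z_j) \le \exp \Big( \sum_{i=1}^n (n+1-2i) z_i \Big)
\le e^{(N-1)\|\mathrm{Z}\|}.$$
Therefore
\begin{equation} \label{Volume}
\int_\G L(g)^{-N} \, dg \le C \int e^{-\|\mathrm{Z}\|} \, d\mathrm{Z}
< \infty.
\end{equation}

\begin{lemma} \label{Decay}
Let $m$ be as in Theorem A, with $C_{\mathrm{hm}}=1$. There is
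$\alpha \in \C$ with $|\alpha| \le 1$ such that
$$|d^\gamma (m-\alpha)(g)| \le C L(g)^{-N} \quad \mbox{whenever }
L(g) \ge 2 \mbox{ and } |\gamma| \le N.$$
\end{lemma}

\begin{proof}
Let $\mathrm{Y} = \operatorname{diag}(1,0,\ldots,0,-1)$. Given
$g = k_1 e^{\mathrm{Z}} k_2$ with $L(g) \ge 2$, consider the ray
$$g_t = k_1 e^{\mathrm{Z} + t \mathrm{Y}} k_2 =
g \exp \big( t k_2^{-1} \mathrm{Y} k_2 \big), \qquad t \ge 0.$$
It satisfies $L(g_t) = e^t L(g)$. Suppose that a $\mathcal{C}^1$ function
$\phi$ obeys $|\partial_{\mathrm{X}_j} \phi| \le C L^{-N}$ on
$\{L \ge 2\}$ for all $j$. Integrating along the ray, we see that
$\phi(g_t)$ converges and that
\begin{equation} \label{Ray}
\Big| \phi(g) - \lim_{t \to \infty} \phi(g_t) \Big| \le C L(g)^{-N}.
\end{equation}

On $\{L \ge 2\}$ we have $w \ge L/2$. So \eqref{star} gives the assertion
for $|\gamma| = N$, and it shows that $d^\gamma m(g_t) \to 0$ for
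$1 \le |\gamma| \le N$. By descending induction on $|\gamma|$, inequality
\eqref{Ray} for $\phi = d^\gamma m$ proves the assertion for all
$|\gamma| \ge 1$. Then \eqref{Ray} applies to $\phi = m$, and it only
remains to check that $\lim_t m(g_t)$ does not depend on $g$.

As $\G$ is connected, there are smooth paths $(h_s)$ and $(h_s')$,
$0 \le s \le 1$, from $e$ to $k_1 e^{\mathrm{Z}}$ and from $e$ to $k_2$. The
curve $\sigma(s) = h_s e^{t \mathrm{Y}} h_s'$ joins $e^{t\mathrm{Y}}$ to
$g_t$. With constants that depend on $g$ but not on $s$ or $t$, we have
$L(\sigma(s)) \approx e^t$ and
$\|\sigma(s)^{-1} \sigma'(s)\| \lesssim e^{2t}$. For large $t$, the bound
already proved for the first derivatives of $m$ gives
$$\big| m(g_t) - m(e^{t \mathrm{Y}}) \big| \lesssim e^{(2-N)t}.$$
This tends to $0$ because $N \ge 3$. Hence all the limits are equal to
$\alpha = \lim_t m(e^{t\mathrm{Y}})$.
\end{proof}

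\begin{proof}[Proof of Theorem A]
We may assume that $C_{\mathrm{hm}}=1$. Let $\Omega$ and $\alpha$ be given
by Proposition \ref{Local} and Lemma \ref{Decay}. Take
$\chi \in \mathcal{C}_c^\infty(\Omega)$ equal to $1$ near $e$, and write
$$m = \alpha + \chi (m-\alpha) + m_\infty, \qquad
m_\infty = (1-\chi)(m-\alpha).$$
The first term gives a multiple of the identity. By the Leibniz rule, the
second one satisfies \eqref{star} with constant $C$, so Proposition
\ref{Local} applies to it.

The third term belongs to $\mathcal{C}^N(\G)$, and
$|d^\gamma m_\infty| \le C L^{-N}$ on all of $\G$ for $|\gamma| \le N$. This
follows from Lemma \ref{Decay} where $L \ge 2$. Elsewhere it follows from
\eqref{star}, since $w$ is bounded below on the support of $1-\chi$. Choose
$\varphi \in \mathcal{C}_c^\infty(\Omega)$ with integral $1$, and put
$$m_h(g) = \varphi(g) \, m_\infty(hg) \quad \mbox{for } h \in \G.$$
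The operators $d^\gamma$ are left-invariant and $L(h) \le C L(hg)$ for
$g \in \Omega$. Hence $m_h$ satisfies \eqref{star} with constant
$C L(h)^{-N}$. Moreover $m_\infty(g) = \int_\G m_h(h^{-1}g) \, dh$ by
unimodularity. By Fubini's theorem, this gives
$$T_{m_\infty} f = \int_\G \lambda(h) \,
T_{m_h} \big( \lambda(h)^{-1} f \big) \, dh$$
weakly in $L_2$. Multiplication by $\lambda(h)$ is a complete isometry of
$L_p(\V)$. Proposition \ref{Local} and \eqref{Volume} thus yield
$$\|T_{m_\infty}\|_{\mathrm{cb}(L_p)} \le
C t_p^2 \int_\G L(h)^{-N} \, dh \le C t_p^2.$$
Since $t_p \le C p^2/(p-1)$, the theorem is proved.
\end{proof}

\section{\bf Final comments}

\noindent \textbf{A. Constants.} Using two truncations costs the square of
$p^2/(p-1)$. The statement in \cite{PRS} does not specify the dependence on
$p$. The sharp order $p^2/(p-1)$ in Theorem \ref{HMS} is obtained in
\cite{CGPT1}, and the weak type endpoint in \cite{Ti}. The argument above
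does not give these two refinements.

\medskip

\noindent \textbf{B. Regularity.} Smoothness enters Section 2 only through
the embedding of $\mathsf{H}^N$ in a H\"older space. Lemma \ref{Bump} holds,
with the same proof, for any Sobolev order $s>d/2$ if $1/4$ is replaced by a
positive exponent smaller than $\min\{1,s-d/2\}$. So Theorem \ref{HMS}
extends to bounded symbols, continuous off the diagonal, whose rescaled
bumps $M_I$ are uniformly bounded in $\mathsf{H}^s$ in each variable
separately.

\medskip

\noindent \textbf{C. Other Lie groups.} Lemma \ref{Transference} and
Proposition \ref{Local} carry over to any unimodular Lie group, with $w$
replaced by the Riemannian distance to the identity and
$N = [\dim \G/2]+1$. This recovers the local criterion of \cite{CGPT2}. The
structure of $\SL$ matters only in \eqref{Volume} and Lemma \ref{Decay}.

\end{document}
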